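\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem*{main}{Main Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathfrak X}
\newcommand{\dft}{\mathfrak d}
\newcommand{\Hn}{\mathcal H^{N-1}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\nS}{\nabla_{\!\Sp}}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
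\begin{center}
{\Large\bf Existence of $BV$ solutions to a phase-field model\\
of 3D-grain boundary motion governed\\[0.5ex]
by a 1-harmonic type flow}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.}
We study the quaternion formulation of the three dimensional
Kobayashi--Warren model without the quadratic regularization of the
orientation variable. In every space dimension $N\ge2$, we prove global
existence of $BV$ solutions for all data of finite energy whose orientation
lies in an open hemisphere. These solutions are limits of solutions to the
regularized model, and the energies converge. The result is new also for the
1-harmonic flow, where it replaces a hyperoctant by a hemisphere. For data
with arbitrary range we identify the limit up to a defect measure, which is
controlled by the loss of energy, and we construct evolutions with arbitrarily
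small defect. An example shows that the hemisphere is optimal for the singular
limit.

\section{Introduction}

The model of Kobayashi, Warren and Carter \cite{KWC} describes a planar
polycrystal by an orientation order $\eta$ and an orientation angle. In the
three dimensional versions \cite{KW,PBG} the angle becomes a rotation, which
\cite{PBG} encodes by a unit quaternion. Moll, Shirakawa and Watanabe
\cite{MSW} set up the quaternion model for maps $u$ from a bounded domain
$\Omega\subset\R^N$ into the unit sphere $\Sp$ of $\R^M$, the physical case
being $N=3$, $M=4$. Their free energy is
\begin{equation}\label{energy}
\F_\kappa(\eta,u)=\int_\Omega\Big(\frac12|\nabla\eta|^2+G(\eta)
+\alpha(\eta)|\nabla u|+\frac{\kappa^2}2|\nabla u|^2\Big)dx .
\end{equation}
With $g=G'$ and homogeneous Neumann conditions, its constrained $L^2$-gradient
flow is formally the following.

\paragraph{\boldmath System (P)$_\kappa$:}
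\[
\begin{cases}
\partial_t\eta-\Delta\eta+g(\eta)+\alpha'(\eta)|\nabla u|=0,\\[0.5ex]
\displaystyle\partial_tu-\dv\Big(\alpha(\eta)\frac{\nabla u}{|\nabla u|}
+\kappa^2\nabla u\Big)=\big(\alpha(\eta)|\nabla u|+\kappa^2|\nabla u|^2\big)u,
\end{cases}
\quad\text{in }(0,T)\times\Omega .
\]

The main theorem of \cite{MSW} provides a global solution for $\kappa>0$ and
$H^1$ data, together with the invariance of compact caps of the upper
hemisphere. The large-time behavior is studied in \cite{MSW2}. Anisotropic
energies, and uniqueness for $N=1$ or for short-time classical solutions, are
treated in \cite{MSW3}. The term $\kappa^2|\nabla u|^2$ forbids jumps of $u$,
that is, sharp grain boundaries. Its removal, for maps into the open upper
hemisphere, is proposed in the Introduction of \cite{MSW}, and to our
knowledge it has remained open.

For a scalar angle, the case $\kappa=0$ was solved by Moll and Shirakawa
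\cite{MS}. For $M\ge3$ the difficulty is already present when $\alpha$ is
constant, in which case the second equation is the 1-harmonic flow. Giacomelli,
Maz\'on and Moll constructed $BV$ solutions of this flow with values in the
circle \cite{GMM1} and in a hyperoctant \cite{GMM2}, a set of diameter
$\pi/2$. Giacomelli, {\L}asica and Moll treated general targets for Lipschitz
data on convex domains \cite{GLM1}, and for $BV$ data on an interval
\cite{GLM2}. The proof in \cite{GLM2} uses a pointwise bound on $|u_x|$ that
is specific to one dimension. For $BV$ data with $N\ge2$ and $M\ge3$, the
hyperoctant theorem is the best result that we know of; see also the account
in \cite[Section 1]{GLM2}.

We prove three statements about the case $\kappa=0$.
\begin{itemize}
\item System (P)$_0$ has a global solution for every datum of finite energy
with orientation in the open hemisphere. The datum may come arbitrarily close
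to the equator, and the solution separates from the equator instantly.
\item For data with arbitrary range, the limit $\kappa\to0$ solves (P)$_0$ up
to a defect measure, which can only appear if energy is lost. For $M\ge3$ there
are global evolutions with arbitrarily small defect.
\item The limit can fail to solve (P)$_0$ for data in any larger cap and, if
$M\ge3$, for data in the closed hemisphere.
\end{itemize}
We do not decide whether every datum has a solution with zero defect, and we do
not address uniqueness.

The obstacle is the right-hand side of the second equation. It is bounded only
in $L^1$, and its limit on a jump depends on the path in $\Sp$ along which the
approximations cross the jump. In \cite{GMM2} the limit is identified by lower
semicontinuity, which leads to a nonconvex shortest path problem in the
hyperoctant. We avoid this problem by recording the limit of
$\nabla u\nabla u^{\rm t}/|\nabla u|$ as a measure on $\Ob\times\Sp$. Over
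almost every jump point, this measure behaves like a one dimensional varifold
in $\Sp$ (cf.\ \cite{AA}) that is stationary away from the two traces of $u$.
In a hemisphere, convex functions of the kind used in \cite{JK,Ke} confine it
to the minimizing arc. In the whole sphere, a radial test field bounds its mass
from below.

The paper is organized as follows. Section \ref{sec:pre} collects notation and
two lemmas on $BV$ maps. Section \ref{sec:main} contains the assumptions, the
notions of solution and the Main Theorem. In Section \ref{sec:app} we prepare
the approximating problem and estimate the distance from the equator uniformly
in $\kappa$. The limit $\kappa\to0$ is taken in Section \ref{sec:proof}, and
the example is constructed in the Appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
Throughout, $\Omega\subset\R^N$ is a bounded Lipschitz domain, and
$\X:=L^2(\Omega)\times L^2(\Omega;\R^M)$. For matrices, $A:B$ is the Euclidean
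product, $|A|$ the Euclidean norm and $\|A\|$ the operator norm. We write
$\dist$ for the geodesic distance on $\Sp$, and
\[
\Sp_{+,r}:=\{p\in\Sp:\ p^1\ge r\},\qquad 0<r<1 .
\]
For $\Phi\in C^1(\Sp;\R^\ell)$, the matrix $\nS\Phi(p)$ is the derivative at
$p$ of the $0$-homogeneous extension of $\Phi$. We fix a standard radial
mollifier $\rho$, with rescalings $\rho_\eps$.

\subsection{Functions of bounded variation}
We use the fine properties of $BV$ maps in \cite[Chapter 3]{AFP}. Let
$u\in BV(\Omega;\Sp)$. We denote by $J_u$ its jump set, by $u^\pm$ its traces
on $J_u$, and by $\tilde u$ its approximate limit. Off $J_u$ we put
$u^\pm:=\tilde u$, so that $u^\pm$ are defined $\Hn$-a.e., hence $|Du|$-a.e.
We set
\begin{gather*}
d_u:=\dist(u^-,u^+),\qquad
u_g:=\frac{u^++u^-}{|u^++u^-|}\quad\text{where }d_u<\pi,\\
|Du|_\Sp:=|Du|\res(\Omega\setminus J_u)+d_u\,\Hn\res J_u .
\end{gather*}
Thus $u_g$ is the midpoint of the minimizing arc, and $|Du|_\Sp$ is the total
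variation with geodesic jump cost (cf.\ \cite{GM}). Measures on $\Omega$ are
extended by zero to $\Ob$.

Let $E:=dDu/d|Du|$. Off $J_u$ we have $E^{\rm t}\tilde u=0$. The chain rule
\cite[Theorem 3.96]{AFP} gives $|D(\Phi\circ u)|=[\Phi]_x\,|Du|$ for
$\Phi\in C^1(\Sp;\R^\ell)$, where
\begin{equation}\label{chain}
[\Phi]_x:=|\nS\Phi(\tilde u)E|\ \text{ if }x\notin J_u,\qquad
[\Phi]_x:=\frac{|\Phi(u^+)-\Phi(u^-)|}{|u^+-u^-|}\ \text{ if }x\in J_u .
\end{equation}
A function $\beta\in H^1(\Omega)\cap L^\infty(\Omega)$ is identified with its
precise representative. Its mollifications converge to it $\Hn$-a.e., and
therefore
\begin{equation}\label{parts}
\int_\Omega\beta X:dDv=-\int_\Omega v\cdot\dv(\beta X)\,dx
\qquad\text{for }v\in BV\cap L^\infty,\ X\in C^1_c(\Omega).
\end{equation}
Finally, every bounded $v\in BV(\Omega;\R^\ell)$ has a bounded extension in
$BV(\R^N;\R^\ell)$ with $|Dv|(\partial\Omega)=0$
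\cite[Proposition 3.21]{AFP}.

The next lemma is a version of the lower semicontinuity used in \cite{MS}, and
the one after it is a weighted form of Anzellotti's estimate \cite{An}.

\begin{lem}\label{lsc}
Let $\beta_n\ge0$ be bounded in $H^1(\Omega)\cap L^\infty(\Omega)$, let $u_n$
be bounded in $BV(\Omega;\Sp)$, and let $[\beta_n,u_n]\to[\beta,u]$ in $\X$.
Then, for $0\le\varphi\in C(\Ob)$ and $\Phi\in C^1(\Sp;\R^\ell)$,
\begin{gather*}
\int\varphi\beta\,d|D(\Phi\circ u)|\le
\liminf_{n}\int\varphi\beta_n\,d|D(\Phi\circ u_n)|,\\
\int\varphi\beta\,d|Du|_\Sp\le\liminf_{n}\int\varphi\beta_n\,d|Du_n|_\Sp .
\end{gather*}
\end{lem}
\begin{proof}
Since $\beta_n\to\beta$ weakly in $H^1$, \eqref{parts} shows that
$\beta_nD(\Phi\circ u_n)\to\beta D(\Phi\circ u)$ as distributions. This gives
the first inequality. For the second, pass to a subsequence that realizes the
lower limit and along which $\beta_n|Du_n|_\Sp$ converges weakly-$*$ on $\Ob$
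to a measure $m$. If $\|\nS\Phi\|\le1$, then
$|D(\Phi\circ u_n)|\le|Du_n|_\Sp$, so $\beta|D(\Phi\circ u)|\le m$. Off $J_u$
we take $\Phi(p)=p$. On $J_u$ we use a countable family of such scalar
functions with $\sup_\Phi|\Phi(p)-\Phi(q)|=\dist(p,q)$ for all $p,q$. We obtain
$\beta|Du|_\Sp\le m$.
\end{proof}

\begin{lem}\label{green}
Let $\beta\in H^1(\Omega)\cap L^\infty(\Omega)$,
$X\in L^\infty(\Omega;\R^{\ell\times N})$ and $F\in L^2(\Omega;\R^\ell)$.
Assume that $|X|\le\beta$ a.e., and that
$\int_\Omega(X:\nabla\psi+F\cdot\psi)\,dx=0$ for all
$\psi\in C^1(\Ob;\R^\ell)$. Then, for bounded $v\in BV(\Omega;\R^\ell)$ and
$\varphi\in C^1(\Ob)$,
\[
\Big|\int_\Omega\big(X:(v\otimes\nabla\varphi)+\varphi F\cdot v\big)dx\Big|
\le\int_\Omega|\varphi|\beta\,d|Dv| .
\]
\end{lem}
\begin{proof}
Extend $v$ as above and take $\psi=\varphi\,(v*\rho_\eps)$. With $v*\rho_\eps$
in place of $v$, the left-hand side is at most
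\[
\int_\Omega|\varphi|\beta|\nabla(v*\rho_\eps)|\,dx\le
\int_{\R^N}\big((|\varphi|\beta 1_\Omega)*\rho_\eps\big)\,d|Dv| .
\]
Let $\eps\to0$, and use $|Dv|(\partial\Omega)=0$ and dominated convergence.
\end{proof}

\section{Main Theorem}\label{sec:main}

Our structural assumptions are those of \cite{MSW}.
\begin{description}
\item[(A0)] $N\ge2$, $M\ge2$ and $0<T<\infty$.
\item[(A1)] $\Omega\subset\R^N$ is a bounded Lipschitz domain, and
$\Omega_T:=(0,T)\times\Omega$.
\item[(A2)] $g\in C^1(\R)$ is Lipschitz, $g(0)\le0\le g(1)$, and $g=G'$ with
$G\ge0$.
\item[(A3)] $\alpha\in C^2(\R)$ is convex, $\alpha'(0)=0$,
$\alpha_*:=\alpha(0)>0$, and $\alpha$, $\alpha\alpha'$ are Lipschitz.
\end{description}
In particular $\alpha'\ge0$ on $[0,1]$. We put
$C_\alpha:=\max_{[0,1]}\alpha'/\alpha$. The energy space and the energy for
$\kappa=0$ are
\begin{gather*}
\D:=\{[\eta,u]:\ \eta\in H^1(\Omega),\ 0\le\eta\le1,\ u\in BV(\Omega;\Sp)\},\\
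\F_0(\eta,u):=\int_\Omega\Big(\frac12|\nabla\eta|^2+G(\eta)\Big)dx
+\int_\Omega\alpha(\eta)\,d|Du|_\Sp .
\end{gather*}
By Lemma \ref{lsc}, $\F_0$ is lower semicontinuous on $\D$ for the topology of
$\X$.

\begin{defn}\label{def1}
Let $\kappa>0$. A function $U=[\eta,u]\in W^{1,2}(0,T;\X)$ with values in $\D$
and with $\nabla\eta,\nabla u\in L^\infty(0,T;L^2)$ is a \emph{solution to}
(P)$_\kappa$ if the following holds. There is
$\B\in L^\infty(\Omega_T;\R^{M\times N})$ with $|\B|\le1$ and
$\B:\nabla u=|\nabla u|$ a.e., such that, with
$P:=\alpha(\eta)\B+\kappa^2\nabla u$ and $\mu:=P:\nabla u$,
\begin{gather}
\int_\Omega\big((\partial_t\eta+g(\eta)+\alpha'(\eta)|\nabla u|)\varphi
+\nabla\eta\cdot\nabla\varphi\big)dx=0,\label{k1}\\
\int_\Omega(\partial_tu\cdot\psi+P:\nabla\psi)\,dx
=\int_\Omega\mu\,u\cdot\psi\,dx\label{k2}
\end{gather}
for a.e.\ $t$ and all $\varphi\in H^1(\Omega)$, $\psi\in C^1(\Ob;\R^M)$.
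Moreover,
\begin{equation}\label{ei}
\F_\kappa(U(t))+\int_0^t\|\partial_tU\|_\X^2\,ds\le\F_\kappa(U(0))
\qquad\text{for all }t\in(0,T).
\end{equation}
\end{defn}

For $\kappa=0$ we combine the formulation of \cite{GMM2} for $u$ with that of
\cite{MS} for $\eta$.

\begin{defn}\label{def2}
A function $U=[\eta,u]\in W^{1,2}(0,T;\X)$ with values in $\D$ is a
\emph{solution to} (P)$_0$ if it satisfies \eqref{ei} with $\kappa=0$, and if
there is $\B\in L^\infty(\Omega_T;\R^{M\times N})$ with $|\B|\le1$ and
$\B^{\rm t}u=0$ a.e., such that
\begin{gather}
\int_\Omega\big((\partial_t\eta+g(\eta))\varphi
+\nabla\eta\cdot\nabla\varphi\big)dx
+\int_\Omega\varphi\,\alpha'(\eta)\,d|Du|_\Sp=0,\label{s1}\\
\int_\Omega\big(\partial_tu\cdot\psi+\alpha(\eta)\B:\nabla\psi\big)dx
=\int_\Omega\alpha(\eta)\,w\cdot\psi\,d|Du|,\label{s2}\\
\int_\Omega\big(\varphi\,\partial_tu\cdot Su
+\alpha(\eta)\B:(Su\otimes\nabla\varphi)\big)dx=0\label{s3}
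\end{gather}
for a.e.\ $t$, all $\varphi\in C^1(\Ob)$, $\psi\in C^1(\Ob;\R^M)$ and all
skew-symmetric matrices $S$. Here $w=w(t)$ is a Borel map such that,
$|Du|$-a.e.,
\[
w=u_g\ \text{ where }d_u<\pi,\qquad
|w|\le1\text{ and }w\cdot u^\pm=0\ \text{ where }d_u=\pi .
\]
\end{defn}

\begin{defn}\label{def3}
Let $\dft_t$ be nonnegative Radon measures on $\Ob$. We call $U$ a
\emph{solution with defect} $\dft$ if Definition \ref{def2} holds with the
following changes, for a.e.\ $t$.
\begin{description}
\item[(a)] The left-hand side of \eqref{s1} contains a further term
$\int_{\Ob}\varphi\,d\mathfrak e_t$, where
$0\le\mathfrak e_t\le C_\alpha\dft_t$.
\item[(b)] On $J':=\{0<d_u<\pi\}$ we have $w=c\,u_g$, where $|c|\le1$ and
\[
\alpha(\eta)(1-c)(\pi-d_u)\,\Hn\res J'\le\dft_t .
\]
\item[(c)] Inequality \eqref{ei} remains true with $\frac12\dft_t(\Ob)$ added
to its left-hand side.
\end{description}
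\end{defn}

A solution with zero defect is a solution. By (c), the defect vanishes whenever
\eqref{ei} is an equality.

An \emph{approximating sequence} for $U_0\in\D$ is a sequence of solutions
$U_n=[\eta_n,u_n]$ to (P)$_{\kappa_n}$ such that
\[
\kappa_n\to0,\qquad U_n(0)\to U_0\text{ in }\X,\qquad
\F_{\kappa_n}(U_n(0))\to\F_0(U_0).
\]
For example, the solutions of \cite{MSW} with a fixed $H^1$ datum form such a
sequence as $\kappa_n\to0$.

\begin{main}
Assume (A0)--(A3).
\begin{description}
\item[(I)] Let $U_0=[\eta_0,u_0]\in\D$ with $u_0^1>0$ a.e. Then (P)$_0$ has a
solution with $U(0)=U_0$. More precisely, $U_0$ has an approximating sequence
with $u_n^1\ge0$, and every such sequence has a subsequence converging in
$C([0,T];\X)$ to a solution $U=[\eta,u]$ of (P)$_0$, with
\[
\F_{\kappa_n}(U_n)\to\F_0(U)\quad\text{in }L^1(0,T).
\]
For each $\tau\in(0,T)$ there is $r>0$ such that $u\in\Sp_{+,r}$ a.e.\ in
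$(\tau,T)\times\Omega$. If $u_0\in\Sp_{+,r}$ a.e., then $u\in\Sp_{+,r}$ a.e.\
in $\Omega_T$.
\item[(II)] Let $U_0\in\D$ be arbitrary. Every approximating sequence has a
subsequence converging in $C([0,T];\X)$ to a solution with defect. If $M\ge3$,
then approximating sequences exist, and for every $\delta>0$ there is a
solution with defect such that $U(0)=U_0$ and $\dft_t(\Ob)\le\delta$ for
a.e.\ $t$.
\item[(III)] Let $\alpha$ be nonconstant on $[0,1]$, let
$\Omega=(-1,1)\times(0,1)^{N-1}$ and $R>\pi/2$, and let $e,e'\in\R^M$ be
orthonormal. There is $U_0\in\D$, with $d_{u_0}<\pi$ and with $u_0$ in the arc
$\{e\cos s+e'\sin s:|s|\le R\}$, that has the following property. It admits an
approximating sequence, with $u_n$ in the great circle through $e$ and $e'$,
no subsequence of which converges to a solution of (P)$_0$.
\end{description}
\end{main}

\begin{rem}
For constant $\alpha$, part (I) gives global $BV$ solutions of the 1-harmonic
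flow into the open hemisphere. Let $e_1,\dots,e_M$ be the standard basis. With
$e=e_1$, part (III) shows that the convergence in (I) does not extend to larger
caps. If $M\ge3$, the choice $e=e_2$, $e'=e_3$ shows that it fails when
$u_0^1>0$ is weakened to $u_0^1\ge0$.
\end{rem}

\begin{rem}
Equation \eqref{s2} identifies $\B$, with or without defect. Test it with
$\psi=\varphi\,(u*\rho_\eps)$, where $\varphi\in C_c^1(\Omega)$. Since
$\partial_tu\cdot u=0$ and $\B^{\rm t}u=0$, we get
\[
\int_\Omega\varphi\,\alpha(\eta)\B:\nabla(u*\rho_\eps)\,dx\to
\int_\Omega\varphi\,\alpha(\eta)\,w\cdot\frac{u^++u^-}2\,d|Du| .
\]
This limit differs from $\int\varphi\,\alpha(\eta)\B:\nabla u\,dx$ by at most
$C\int|\varphi|\,d|D^su|$, where $\nabla u\,dx$ and $D^su$ are the absolutely
continuous and singular parts of $Du$. Comparing absolutely continuous parts
gives $\B:\nabla u=|\nabla u|$ a.e.
\end{rem}

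\begin{rem}
It matters for the model that (I) requires no uniform distance from the
equator. By the averaging argument of Ignat and Lamy \cite[Section 3]{IL},
every $BV$ field of rotations has a $BV$ quaternion representative with values
a.e.\ in some open hemisphere of $\mathbb S^3$. After a rotation of
$\mathbb S^3$, part (I) applies to this representative. As in \cite{MSW}, the
energy is then that of the quaternion field, so jumps are measured in
$\mathbb S^3$.
\end{rem}

\section{Approximating problem}\label{sec:app}

The approximating problem is (P)$_\kappa$ itself. Its solvability is the only
result of \cite{MSW} that we use.

\begin{thm}[{\cite[Main Theorem]{MSW}}]\label{thmMSW}
Let $\kappa>0$ and $U_0=[\eta_0,u_0]\in\D$ with $u_0\in H^1(\Omega;\Sp)$. Then
(P)$_\kappa$ has a solution with $U(0)=U_0$, in the sense of Definition
\ref{def1}.\footnote{In the arXiv version of \cite{MSW}, the term
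$\kappa^2\nabla u$ of the flux is missing from the weak formulation in
Definition 1. It is present in the system and in the identity proved in
Section 5.4 there.} If $u_0\in\Sp_{+,r}$ a.e., this solution satisfies
$u\in\Sp_{+,r}$ a.e.
\end{thm}

\begin{rem}\label{tang}
By approximation, \eqref{k2} holds for all $\psi\in H^1\cap L^\infty$. We may
and shall assume that $\B^{\rm t}u=0$. Indeed, the field $\xi:=P^{\rm t}u$
vanishes where $\nabla u\ne0$, and the choice $\psi=\varphi u$ gives
$\int\xi\cdot\nabla\varphi\,dx=0$ for $\varphi\in H^1\cap L^\infty$. Hence
$\int(u\otimes\xi):\nabla\psi\,dx=\int\xi\cdot\nabla(u\cdot\psi)\,dx=0$, and
$\B$ can be replaced by $(I-u\otimes u)\B$.
\end{rem}

The aim of this section is to prove the next two theorems. The first is a
density result of a known type (cf.\ \cite{GM}), for which we give a short
proof based on the averaged projections of \cite{HL}.

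\begin{thm}\label{thmdata}
Let $U_0=[\eta_0,u_0]\in\D$. If $u_0^1\ge0$ a.e., then $U_0$ has an
approximating sequence with $u_n^1\ge0$. If $M\ge3$, then $U_0$ has an
approximating sequence without any condition on its range.
\end{thm}

\begin{thm}[Separation from the equator]\label{thmsep}
Let $\kappa>0$, let $[\eta,u]$ be a solution to (P)$_\kappa$ with $u^1\ge0$,
and let $r>0$. Then
\[
y_r(t):=\int_\Omega\big(1-u^1(t)/r\big)_+^N\,dx
\]
is nonincreasing. Moreover, there is $C_*=C_*(\Omega,\alpha_*)$ with the
following property. If $m:=|\{u^1(0)<2r\}|\le2^{-N-1}|\Omega|$, then
$u^1(t)\ge r$ a.e.\ in $\Omega$ for all $t\ge C_*m^{1/(2N)}$.
\end{thm}

\subsection{Proofs of Theorems \ref{thmdata} and \ref{thmsep}}

\begin{proof}[Proof of Theorem \ref{thmdata}]
Write $u=u_0$, and extend it to $v\in BV(\R^N;\R^M)$ with
$|Dv|(\partial\Omega)=0$. After composing with the projection onto a closed
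convex set, we have $|v|\le1$, and also $v^1\ge0$ in the first case. Put
$v_\eps:=v*\rho_\eps$ and $E:=dDv/d|Dv|$. For $0<\delta<1/4$, let $B$ be the
ball of $\R^M$ with center $-2\delta e_1$ and radius $\delta$, and define
\[
\Pi_a(y):=\frac{y-a}{|y-a|},\qquad
K(y,W):=\frac1{|B|}\int_B|\nabla\Pi_a(y)W|\,da .
\]
Since $\|\nabla\Pi_a(y)\|\le|y-a|^{-1}$, the function $K$ is continuous, is a
seminorm in $W$, and satisfies $K\le C_\delta|W|$. By Jensen's inequality,
\[
\int_\Omega K(v_\eps,\nabla v_\eps)\,dx\le\int_{\R^N}
\Big(\int\rho(z)\,1_\Omega(x+\eps z)\,K\big(v_\eps(x+\eps z),E(x)\big)\,dz\Big)
d|Dv|(x).
\]
Let $\eps\to0$. The inner integral is bounded, and it tends to $0$ outside
$\Ob$. At $|Du|$-a.e.\ $x\in\Omega\setminus J_u$ it tends to
$K(\tilde u,E)\le(1-3\delta)^{-1}$. At a jump point with normal $\nu$,
\[
v_\eps(x+\eps z)\to u^-+H(z\cdot\nu)(u^+-u^-),
\]
where $H$ is the distribution function of $z\cdot\nu$ under $\rho\,dz$. The
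inner integral therefore tends to
\[
\int_0^1K\big(u^-+s(u^+-u^-),E\big)ds
=\frac1{|B|}\int_B\frac{\dist(\Pi_au^-,\Pi_au^+)}{|u^+-u^-|}\,da
\le\frac{d_u}{(1-3\delta)|u^+-u^-|}.
\]
Here we used that, for a.e.\ $a$, the map $\Pi_a$ sends the segment to a
minimizing arc, and that $\Pi_a|_\Sp$ is $(1-3\delta)^{-1}$-Lipschitz. Thus
\[
\limsup_{\eps\to0}\frac1{|B|}\int_B\int_\Omega
|\nabla(\Pi_a\circ v_\eps)|\,dx\,da\le(1-3\delta)^{-1}|Du|_\Sp(\Omega).
\]

In the first case $\Pi_a\circ v_\eps$ is smooth and takes values in
$\Sp_{+,\delta/2}$. If $M\ge3$, then $\int_\Omega|v_\eps-a|^{-2}dx<\infty$ for
a.e.\ $a$, so $\Pi_a\circ v_\eps\in H^1(\Omega;\Sp)$. In both cases
$|\Pi_a\circ v_\eps-u|\le2|v_\eps-a-u|$. Suitable choices of $\delta$, $\eps$
and $a$ now give $u_{0,n}\in H^1(\Omega;\Sp)$ with $u_{0,n}\to u$ in $L^2$ and
$\limsup_n\int|\nabla u_{0,n}|\,dx\le|Du|_\Sp(\Omega)$. Lemma \ref{lsc},
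applied to the weights $\alpha(\eta_0)$ and $\alpha(1)-\alpha(\eta_0)$, yields
\[
\int_\Omega\alpha(\eta_0)|\nabla u_{0,n}|\,dx\to
\int_\Omega\alpha(\eta_0)\,d|Du|_\Sp .
\]
It remains to choose $\kappa_n\to0$ with
$\kappa_n\|\nabla u_{0,n}\|_{L^2}\to0$, and to apply Theorem \ref{thmMSW} to
the data $[\eta_0,u_{0,n}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsep}]
Put $v:=(1-u^1/r)_+\in[0,1]$, and test \eqref{k2} with
$\psi=-\frac Nr v^{N-1}e_1$. Where $\nabla u\ne0$, we have $P=a\nabla u$ with
$a\ge\alpha_*/|\nabla u|$. Also, $u^1=r(1-v)$ where $v>0$. Hence
\[
y_r'+N\alpha_*\int_{\{\nabla u\ne0\}}
\Big((N-1)v^{N-2}\frac{|\nabla v|^2}{|\nabla u|}
+(1-v)v^{N-1}|\nabla u|\Big)dx\le0 .
\]
The inequality between the arithmetic and geometric means eliminates
$|\nabla u|$:
\begin{equation}\label{amgm}
y_r'+2N\alpha_*\int_\Omega|\nabla\Psi(v)|\,dx\le0,\qquad
\Psi(v):=\int_0^vs^{N-3/2}\sqrt{1-s}\,ds\ge c_Nv^{N-1/2}.
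\end{equation}
In particular $y_r$ is nonincreasing. Using this fact at the level $2r$, we
find
\[
|\{u^1(t)<r\}|\le2^Ny_{2r}(t)\le2^Nm\le|\Omega|/2 .
\]
So $\Psi(v)$ vanishes on at least half of $\Omega$. The Sobolev--Poincar\'e and
H\"older inequalities give
\[
\int_\Omega|\nabla\Psi(v)|\,dx\ge c\,\|v^{N-1/2}\|_{L^{N/(N-1)}}
\ge c'\,y_r^{\,1-1/(2N)} .
\]
By \eqref{amgm}, $y_r^{1/(2N)}$ decreases at a rate at least $1/C_*$ as long as
it is positive. Since $y_r(0)\le m$, the proof is complete.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

Let $U_n=[\eta_n,u_n]$ be an approximating sequence for $U_0\in\D$, with
associated $\B_n$, $P_n$ and $\mu_n$. No condition is imposed on the range
until Section \ref{sec:hemi}.

\subsection{A priori estimates}

By \eqref{ei}, the derivatives $\partial_tU_n$ are bounded in $L^2(0,T;\X)$,
and the norms
\[
\|\eta_n(t)\|_{H^1},\qquad\|\nabla u_n(t)\|_{L^1},\qquad
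\kappa_n\|\nabla u_n(t)\|_{L^2},\qquad\|\mu_n(t)\|_{L^1}
\]
are bounded uniformly in $n$ and $t$. By Ascoli's theorem, a subsequence
satisfies
\begin{gather*}
U_n\to U=[\eta,u]\quad\text{in }C([0,T];\X)
\text{ and weakly in }W^{1,2}(0,T;\X),\\
\B_n\to\B\quad\text{weakly-$*$ in }L^\infty,\qquad
P_n\to P:=\alpha(\eta)\B\quad\text{weakly in }L^2 .
\end{gather*}
The limit takes values in $\D$, and $U(0)=U_0$, $|\B|\le1$, $\B^{\rm t}u=0$.
By Lemma \ref{lsc}, it satisfies \eqref{ei} with $\kappa=0$. We write
$\beta:=\alpha(\eta)$.

The $M\times M$ matrix $\Sigma_n:=P_n\nabla u_n^{\rm t}$ is a nonnegative
multiple of $\nabla u_n\nabla u_n^{\rm t}$. It is thus symmetric and positive
semidefinite, with $\Sigma_nu_n=0$ and $\tr\Sigma_n=\mu_n$. We use weak-$*$
compactness in the dual of $L^1(0,T;C(\Ob\times\Sp))$. Along a subsequence,
there are matrix valued measures $\sigma_t$ on $\Ob\times\Sp$ such that
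\[
\int_0^T\!\!\int_\Omega F(t,x,u_n)\,\Sigma_n\,dx\,dt\to
\int_0^T\!\!\int_{\Ob\times\Sp}F(t,x,p)\,d\sigma_t\,dt
\]
for all $F$ in that space. They are symmetric and positive semidefinite, and
$\sigma_t\,p=0$. Let $\lambda_t:=\tr\sigma_t$, and let $\mu_t$ be the
projection of $\lambda_t$ on $\Ob$. Then $\mu_t$ is the weak-$*$ limit of
$\mu_n$. We may also assume that $\alpha'(\eta_n)|\nabla u_n|$ has a weak-$*$
limit $\nu_t$ in the dual of $L^1(0,T;C(\Ob))$.

\subsection{The limit as $\kappa\to0$}

In the statements below, the exceptional set of times is independent of the
test functions, by separability.

Suppose that $f_n\ge0$ converges weakly-$*$ to $f_t$ in the last sense, and let
$0\le\varphi\in C(\Ob)$. Fatou's lemma in time gives
$\liminf_n\int\varphi f_n(t)\,dx\le\int\varphi\,df_t$ for a.e.\ $t$. We combine
this with Lemma \ref{lsc} at fixed $t$, and with
$\alpha(\eta_n)|\nabla u_n|\le\mu_n$. For a.e.\ $t$ we obtain
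\begin{gather}
\int_\Omega\varphi\beta\,d|D(\Phi\circ u)|\le
\int_{\Ob\times\Sp}\varphi(x)\|\nS\Phi(p)\|\,d\lambda_t
\qquad(\varphi\ge0,\ \Phi\in C^1(\Sp;\R^\ell)),\label{low}\\
\dft_t:=\mu_t-\beta|Du|_\Sp\ge0 .\label{defect}
\end{gather}
The same argument, with the nonnegative weights $\alpha'(\eta_n)$ and
$(C_\alpha\alpha-\alpha')(\eta_n)$, gives
\[
\nu_t\ge\alpha'(\eta)|Du|_\Sp,\qquad
C_\alpha\mu_t-\nu_t\ge(C_\alpha\alpha-\alpha')(\eta)|Du|_\Sp .
\]
Hence $\mathfrak e_t:=\nu_t-\alpha'(\eta)|Du|_\Sp$ satisfies
$0\le\mathfrak e_t\le C_\alpha\dft_t$. Passing to the limit in \eqref{k1}, we
obtain item (a) of Definition \ref{def3}. Next, we write
\[
\alpha(\eta_n)|\nabla u_n|+\frac{\kappa_n^2}2|\nabla u_n|^2
=\frac12\alpha(\eta_n)|\nabla u_n|+\frac12\mu_n ,
\]
and integrate \eqref{ei} against nonnegative functions of time. Lower
semicontinuity and \eqref{defect} then give item (c).

For $V\in C^1(\Sp;\R^M)$, define a measure $\Lambda_V$ on $\Ob$, depending on
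$t$, by
\[
\int\varphi\,d\Lambda_V:=\int_{\Ob\times\Sp}\varphi(x)
\big(\nS V(p):d\sigma_t-p\cdot V(p)\,d\lambda_t\big).
\]
We test \eqref{k2} with $\psi=\varphi V(u_n)$, and note that
$P_n:\nabla(V\circ u_n)=\nS V(u_n):\Sigma_n$. In the limit, for a.e.\ $t$,
\begin{equation}\label{var}
\int_\Omega\big(\varphi\,\partial_tu\cdot V(u)
+P:(V(u)\otimes\nabla\varphi)\big)dx=-\int\varphi\,d\Lambda_V
\qquad(\varphi\in C^1(\Ob)).
\end{equation}
If $V(p)=Sp$ with $S$ skew-symmetric, then $\Lambda_V=0$. This proves
\eqref{s3}.

\subsection{Structure of the limit measure}

We fix a time at which the preceding statements hold, and we drop it from the
notation. Let $P^i$ be the rows of $P$, and put
\[
A^{ij}:=u^jP^i-u^iP^j,\qquad F^{ij}:=u^j\partial_tu^i-u^i\partial_tu^j .
\]
By \eqref{s3}, the pair $(A,F)$ satisfies the equation in Lemma \ref{green}.
Since $P^{\rm t}u=0$ and $\partial_tu\cdot u=0$, we have $|A|\le\sqrt2\beta$
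and
\[
\sum_{i,j}A^{ij}V^i(u)u^j=P^{\rm t}V(u),\qquad
\sum_{i,j}F^{ij}V^i(u)u^j=\partial_tu\cdot V(u).
\]
Lemma \ref{green} with $v=V(u)\otimes u$, together with \eqref{var}, gives
\begin{equation}\label{up1}
|\Lambda_V|\le\sqrt2\,\beta\,|D(V(u)\otimes u)| .
\end{equation}
For a constant unit vector $b$ there is a better bound. The field
$X^j:=\sum_ib^iA^{ij}$ satisfies
\[
|X|^2=|P^{\rm t}b|^2+(b\cdot u)^2|P|^2\le\beta^2 ,
\]
because $P^{\rm t}b=P^{\rm t}(b-(b\cdot u)u)$. Lemma \ref{green} with $v=u$
therefore gives
\begin{equation}\label{up2}
|\Lambda_b|\le\beta|Du| .
\end{equation}

By disintegration \cite[Theorem 2.28]{AFP} and the Radon--Nikod\'ym theorem,
\[
\sigma=(\beta|Du|)\otimes\sigma_x+\sigma^s .
\]
Here the $\sigma_x$ are positive semidefinite measures on $\Sp$ with
$\sigma_x\,p=0$, and $\sigma^s$ is concentrated on $Z\times\Sp$ for a set
$Z\subset\Ob$ with $|Du|(Z)=0$. Put $\lambda_x:=\tr\sigma_x$ and
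\[
w(x):=\int_\Sp p\,d\lambda_x,\qquad
L_x(V):=\int_\Sp\big(\nS V:d\sigma_x-p\cdot V\,d\lambda_x\big).
\]
By \eqref{up2}, the singular part does not contribute to $\Lambda_b$, so
$\Lambda_b=-(b\cdot w)\beta|Du|$. Thus \eqref{var} with constant $V$ is
equation \eqref{s2}, with this $w$. Now take densities with respect to
$\beta|Du|$ in \eqref{up1}, \eqref{low} and \eqref{up2}. With the notation
\eqref{chain}, for $|Du|$-a.e.\ $x$,
\begin{gather}
|L_x(V)|\le\sqrt2\,[V\otimes{\rm id}]_x,\label{p1}\\
[\Phi]_x\le\int_\Sp\|\nS\Phi\|\,d\lambda_x,\label{p2}\\
|w(x)|\le1.\label{p3}
\end{gather}
By separability, the exceptional set does not depend on $V$ or $\Phi$.

At a jump point we abbreviate $d:=d_u(x)$, and we normalize per unit area:
\[
\hat\lambda:=|u^+-u^-|\,\lambda_x,\qquad\hat L:=|u^+-u^-|\,L_x,\qquad
f(p):=\dist(p,u^-).
\]
For $0\le\zeta\in C_c((0,d))$, inequality \eqref{p2} with $\Phi=\int_0^f\zeta$
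reads $\int_0^d\zeta\,ds\le\int\zeta(f)\,d\hat\lambda$. In terms of the image
measure,
\begin{equation}\label{push}
f_\#\hat\lambda\ge\mathcal L^1\res(0,d).
\end{equation}

\begin{lem}\label{struct}
At $|Du|$-a.e.\ $x$, the following items hold.
\begin{description}
\item[(i)] If $x\notin J_u$, then $w=\tilde u$.
\item[(ii)] If $d=\pi$, then $w\cdot u^\pm=0$.
\item[(iii)] If $0<d<\pi$, then $w=c\,u_g$ with $|c|\le1$, and
$\hat\lambda(\Sp)\ge d+(1-c)(\pi-d)$.
\end{description}
\end{lem}
\begin{proof}
(i) Let $q:=\tilde u(x)$. Take cut-off functions $\chi_\eps$ on $\Sp$ that
equal $1$ near $q$, are supported in $\{|p-q|<\eps\}$, and satisfy
$0\le\chi_\eps\le1$ and $|\nS\chi_\eps|\le C/\eps$. The functions
$|p-q||\nS\chi_\eps|$ are uniformly bounded and tend to $0$ pointwise. Using
$\Phi=\chi_\eps(p)(p-q)$ in \eqref{p2} and letting $\eps\to0$, we get
$\lambda_x(\{q\})\ge1$. The field $V=(1-\chi_\eps)q$ vanishes near $q$, so
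$L_x(V)=0$ by \eqref{p1}. Since $\sigma_x\,p=0$, this means that
\[
\int_\Sp(1-\chi_\eps)\,p\cdot q\,d\lambda_x
=\int_\Sp\big((p-q)\otimes\nS\chi_\eps\big):d\sigma_x\to0 .
\]
Hence $w\cdot q=\lambda_x(\{q\})\ge1$, and \eqref{p3} forces $w=q$.

(ii) At any jump point, \eqref{p1} shows that the linear functional $\hat L$
vanishes when $V(u^+)=V(u^-)=0$. Therefore
\[
\hat L(V)=\xi^+\cdot V(u^+)-\xi^-\cdot V(u^-)
\quad\text{for some }\xi^\pm\in\R^M .
\]
By its definition, $\hat L$ vanishes on normal fields $h(p)p$ and on the fields
$Sp$ with $S$ skew-symmetric. On a constant field $b$, it equals
$-|u^+-u^-|\,b\cdot w$. These three facts give
\begin{equation}\label{xi}
\xi^\pm\cdot u^\pm=0,\qquad\xi^+\wedge u^+=\xi^-\wedge u^-,\qquad
|u^+-u^-|\,w=\xi^--\xi^+ .
\end{equation}
If $u^+=-u^-$, it follows that $w\cdot u^\pm=0$.

(iii) Let $\tau^\pm$ be the unit tangents at $u^\pm$ of the minimizing arc,
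oriented from $u^-$ to $u^+$. The second identity in \eqref{xi} places
$\xi^\pm$ in the plane of $u^-$ and $u^+$. The first two identities then give
$\xi^\pm=c\,\tau^\pm$ with a common $c\in\R$. Since
$\tau^--\tau^+=|u^+-u^-|\,u_g$, we find $w=c\,u_g$, and $|c|\le1$ by
\eqref{p3}.

Let $0<\eps<\min\{d,\pi/2\}$. Take a continuous nonincreasing $\zeta\ge0$ on
$[0,\pi]$ that is constant near $0$, vanishes on $[\eps,\pi]$ and has integral
$1$. Put
\[
h(s):=s-\pi\int_0^s\zeta,\qquad V:=h(f)\,\nS f .
\]
This tangent field is of class $C^1$ on $\Sp$, with $V(u^-)=0$ and
$V(u^+)=(d-\pi)\tau^+$. Its covariant derivative has the eigenvalue $h'(f)$ in
the radial direction, and $h(f)\cot f$ in the directions orthogonal to it. We
claim that both are at most
\[
1-\pi(\eps\cot\eps)\,\zeta(f).
\]
For $f\ge\eps$, they equal $1$ and $(\pi-f)\cot(\pi-f)\le1$. For $f<\eps$, the
claim follows from $\int_0^f\zeta\ge f\zeta(f)$ and
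$\eps\cot\eps\le f\cot f\le1$. Since $\sigma_x$ is positive semidefinite,
\eqref{push} now gives
\[
c\,(d-\pi)=\hat L(V)\le\hat\lambda(\Sp)
-\pi\eps\cot\eps\int_\Sp\zeta(f)\,d\hat\lambda
\le\hat\lambda(\Sp)-\pi\eps\cot\eps .
\]
Letting $\eps\to0$, we obtain
$\hat\lambda(\Sp)\ge\pi-c(\pi-d)=d+(1-c)(\pi-d)$.
\end{proof}

\begin{proof}[Proof of Main Theorem (II)]
On $J_u$ we have $\mu\ge\beta\,\hat\lambda(\Sp)\,\Hn$. So Lemma \ref{struct}
gives item (b) of Definition \ref{def3} and the remaining properties of $w$.
Hence $U$ is a solution with the defect \eqref{defect}.

Let $M\ge3$ and $\delta>0$. By Theorem \ref{thmdata}, a solution with defect
starts from every element of $\D$. We use a restarting argument familiar from
fluid mechanics (see e.g.\ \cite{Fe}). Given a solution with defect starting
from $U_0$, set
\[
\omega(t):=\F_0(U_0)-\F_0(U(t))-\int_0^t\|\partial_tU\|_\X^2\,ds .
\]
This function is upper semicontinuous, $\omega(0)=0$, and
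$\dft_t(\Ob)\le2\omega(t)$ a.e. If $\omega<\delta/2$ on $[0,T)$, we are done.
Otherwise there is a first time $t_1>0$ with $\omega(t_1)\ge\delta/2$. We keep
$U$ on $[0,t_1]$, continue it by a new solution with defect starting from
$U(t_1)$, and repeat. The concatenation satisfies Definition \ref{def3}. Each
restart happens after the energy has decreased by at least $\delta/2$. As
$\F_0\ge0$, the procedure stops after finitely many steps.
\end{proof}

\subsection{The case of the hemisphere}\label{sec:hemi}

\begin{lem}\label{hemi}
Suppose that, at the fixed time, $u\in\Sp_{+,r}$ a.e.\ and $\sigma$ is
concentrated on $\Ob\times\Sp_{+,r}$, for some $r>0$. Then $\dft=0$.
\end{lem}
\begin{proof}
The measure $-\Lambda_{e_1}$ is the projection of $p^1\lambda$ on $\Ob$. By
\eqref{up2}, $r\mu\le\beta|Du|$, so $\sigma^s=0$.

We claim that $\lambda_x$ is concentrated on the minimizing arc $\gamma$ from
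$u^-$ to $u^+$, which is a single point if $x\notin J_u$. Let $s:=r/2$ and
$j>1+s^{-3}$. For $b\in\R^M$ with $b\cdot u^\pm<0$, take $F\in C^2(\Sp)$ such
that
\[
F(p)=\Big(\frac{(b\cdot p)_+}{p^1-s}\Big)^j\quad\text{near }\Sp_{+,r}.
\]
Along a unit speed geodesic, the functions $\ell:=b\cdot p$ and $h:=p^1$
satisfy $\ell''=-\ell$ and $h''=-h$. At a point of $\Sp_{+,r}$ where $\ell>0$,
put $X:=\ell'/\ell$ and $Y:=h'/(h-s)$, so that $|Y|\le1/s$. Then
\[
\frac{F''}{jF}=\frac s{h-s}+(j-1)(X-Y)^2-2Y(X-Y)
\ge s-\frac{Y^2}{j-1}>0 .
\]
Thus the Hessian of $F$ is positive definite on $\Sp_{+,r}\cap\{b\cdot p>0\}$,
and it vanishes on the rest of $\Sp_{+,r}$. The tangent field $V=\nS F$
vanishes near $u^\pm$, so $L_x(V)=0$ by \eqref{p1}. It follows that
$\lambda_x(\{b\cdot p>0\})=0$. The intersection of the half-spaces
$\{b\cdot p\le0\}$, over a countable dense set of admissible $b$, is the convex
cone spanned by $u^\pm$. This proves the claim.

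If $x\notin J_u$, the claim and Lemma \ref{struct}\,(i) give
$\lambda_x(\Sp)=1$. If $x\in J_u$, then $d<\pi$, and $p\cdot u_g=\cos(f-d/2)$
on $\gamma$. By \eqref{p3} and \eqref{push},
\[
|u^+-u^-|\ge\int_\gamma p\cdot u_g\,d\hat\lambda
\ge\int_0^d\cos(z-d/2)\,dz=2\sin(d/2)=|u^+-u^-| .
\]
The cosine is strictly positive on $[0,d]$. Equality therefore forces
$f_\#\hat\lambda=\mathcal L^1\res(0,d)$, and $\hat\lambda(\Sp)=d$. Altogether,
$\mu=\beta|Du|_\Sp$.
\end{proof}

\begin{proof}[Proof of Main Theorem (I)]
Theorem \ref{thmdata} provides an approximating sequence with $u_n^1\ge0$.
Consider any such sequence, with limit $U$ as above. Since $u_0^1>0$ a.e.,
\[
\limsup_n|\{u_n^1(0)<2r\}|\le|\{u_0^1\le2r\}|\to0\quad\text{as }r\to0 .
\]
Given $\tau>0$, Theorem \ref{thmsep} therefore provides $r>0$ such that
$u_n\in\Sp_{+,r}$ a.e.\ in $(\tau,T)\times\Omega$ for all large $n$. The same
holds for $u$, and Lemma \ref{hemi} applies at a.e.\ $t>\tau$. As $\tau$ is
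arbitrary, the defect vanishes, and $U$ is a solution to (P)$_0$. The
monotonicity of $y_r$ passes to the limit, which gives the invariance of
$\Sp_{+,r}$.

It remains to prove the convergence of the energies. By mollification,
\eqref{s1} extends to $\varphi\in H^1\cap L^\infty$. We test \eqref{k1} with
$\eta_n$ and \eqref{s1} with $\eta$. Lemma \ref{lsc} for the weights
$\eta_n\alpha'(\eta_n)$ and Fatou's lemma give
\[
\limsup_n\int_{\Omega_T}|\nabla\eta_n|^2\,dx\,dt
\le\int_{\Omega_T}|\nabla\eta|^2\,dx\,dt .
\]
Moreover, $\int_{\Omega_T}\mu_n\,dx\,dt\to\int_0^T\!\int_\Omega\beta\,d|Du|_\Sp\,dt$
because $\dft=0$. Consequently,
\[
\limsup_n\int_0^T\F_{\kappa_n}(U_n)\,dt\le\int_0^T\F_0(U)\,dt .
\]
On the other hand, $\liminf_n\F_{\kappa_n}(U_n(t))\ge\F_0(U(t))$ for every
$t\in(0,T)$, and the energies are uniformly bounded. These facts imply
convergence in $L^1(0,T)$.
\end{proof}

\section*{Appendix. Optimality of the hemisphere}
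\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove part (III) of the Main Theorem. All functions depend only on $t$ and
on $x=x_1\in I:=(-1,1)$, and the orientation has the form
$u=e\cos\theta+e'\sin\theta$. The mechanism is that a jump of $\theta$ creates
a corner in $\eta$, which in turn makes the jump grow beyond $\pi$. In this
Appendix, $\|\cdot\|$ denotes the norm of $L^2(I)$.

\paragraph{Step 1: the data.}
Choose $0<s_0<s_1<1$ with $a:=\alpha'(s_0)>0$, and fix $0<\varsigma<R-\pi/2$.
Take $h\in C^2([0,1])$ with
\[
h(0)=h'(1)=0,\qquad h'(0)=\alpha'(s_1),\qquad0\le h\le(1-s_1)/2 .
\]
Let $\chi(x):=\max\{-\frac12,\min\{x,\frac12\}\}$. For $b\in[1,\pi/2)$, put
\[
\eta_0:=s_1+b\,h(|x|),\qquad
\theta_0:=b\operatorname{sgn}x+\varsigma\chi(x),\qquad
\theta_{0,\kappa}:=2b\,\chi(x/\kappa)+\varsigma\chi(x).
\]
We fix $b$ at the end. The constants below do not depend on $b$, or on the
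subsequences chosen. The atoms at $0$ cancel in
\begin{equation}\label{compat}
-\eta_0''+\alpha'(\eta_0)D\theta_0 ,
\end{equation}
so this distribution is a function, bounded uniformly in $b$. Let
$\E_\kappa(\eta,\theta)$ be the energy \eqref{energy} on $I$, with the scalar
$\theta$ in place of $u$. For $\kappa=0$, its third term is
$\int_I\alpha(\eta)\,d|D\theta|$. Let
$U_0:=[\eta_0,\,e\cos\theta_0+e'\sin\theta_0]$. Since $2b<\pi$,
\[
\E_\kappa(\eta_0,\theta_{0,\kappa})\to\E_0(\eta_0,\theta_0)=\F_0(U_0)
\quad\text{as }\kappa\to0 .
\]

\paragraph{Step 2: the approximating sequence.}
As in \cite[Section 4]{MSW}, the identity
\[
\alpha(\eta)|\theta_x|+\frac{\kappa^2}2\theta_x^2
=\frac12\Big(\kappa|\theta_x|+\frac{\alpha(\eta)}\kappa\Big)^2
-\frac{\alpha(\eta)^2}{2\kappa^2}
\]
shows that $\E_\kappa$ is the sum of a convex lower semicontinuous functional
on $L^2(I)^2$ and a functional with Lipschitz gradient. By
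\cite[Chapter III]{Br}, it has a unique gradient flow
$[\eta_\kappa,\theta_\kappa]$ starting from $[\eta_0,\theta_{0,\kappa}]$, and
the energy identity holds. This flow satisfies the Neumann problem for
$\eta_\kappa$, and
\[
\partial_t\theta_\kappa=(Q_\kappa)_x,\qquad
Q_\kappa=\alpha(\eta_\kappa)z_\kappa+\kappa^2(\theta_\kappa)_x\in H^1_0(I),
\]
where $|z_\kappa|\le1$ and
$z_\kappa(\theta_\kappa)_x=|(\theta_\kappa)_x|$. Testing with
$(\eta_\kappa)_-$ and $(\eta_\kappa-1)_+$ gives $0\le\eta_\kappa\le1$. By
uniqueness, $\eta_\kappa$ is even and $\theta_\kappa$ is odd.

Moreover, $\theta_\kappa(t)$ is nondecreasing. To see this, let $\Pi$ be the
$L^2$-projection onto the nondecreasing functions. For $\theta\in H^1(I)$, the
function $\Pi\theta$ is the derivative of the convex envelope of a primitive of
$\theta$. It equals $\theta$ on the contact set in $I$ and is locally constant
elsewhere, so $|(\Pi\theta)_x|\le|\theta_x|$. By convexity in $\theta$,
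\[
\frac12\frac d{dt}\|\theta_\kappa-\Pi\theta_\kappa\|^2\le
\E_\kappa(\eta_\kappa,\Pi\theta_\kappa)-\E_\kappa(\eta_\kappa,\theta_\kappa)\le0 .
\]

The pair $[\eta_\kappa,\,e\cos\theta_\kappa+e'\sin\theta_\kappa]$ solves
(P)$_\kappa$, with
$\B=z_\kappa(e'\cos\theta_\kappa-e\sin\theta_\kappa)\otimes\nabla x_1$. For
$\kappa=1/n$, these pairs form an approximating sequence for $U_0$.

\paragraph{Step 3: the limit.}
By the energy identity, every subsequence has a further subsequence along which
$\eta_\kappa\to\eta$ uniformly, $\theta_\kappa\to\theta$ in
$C([0,T];L^2(I))$, and $Q_\kappa\to Q$ weakly in $L^2(0,T;H^1_0(I))$. Put
$\beta:=\alpha(\eta)$. For a.e.\ $t$,
\begin{equation}\label{lim1d}
\eta_{xx}=\partial_t\eta+g(\eta)+\alpha'(\eta)D\theta,\qquad
\partial_t\theta=Q_x,\qquad|Q|\le\beta\qquad\text{in }I .
\end{equation}
We multiply the inequality
$Q_\kappa(\theta_\kappa)_x\ge\alpha(\eta_\kappa)(\theta_\kappa)_x$ by a
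nonnegative test function, integrate by parts on the left, and pass to the
limit. This gives $Q\,D\theta\ge\beta\,D\theta$. As $Q(t)$ and $\beta(t)$ are
continuous, for a.e.\ $t$ we have
\begin{equation}\label{contact}
Q=\beta\quad\text{on }I\cap\operatorname{supp}D\theta .
\end{equation}

Let $\Theta(t):=\int_0^t(\|\partial_t\eta\|^2+\|\partial_t\theta\|^2)\,ds$. By
lower semicontinuity,
$\Theta(t)\le\E_0(\eta_0,\theta_0)-\E_0(\eta(t),\theta(t))$. Take
$z\in C^1_c(I;[0,1])$ with $z=1$ on $[-\frac12,\frac12]$. The bound on
$\|\eta_x\|$ gives
\[
\int_I\beta\,dD\theta\ge\int_I\beta\,dD\theta_0
-\int_I(z\beta)_x(\theta-\theta_0)\,dx
\ge\int_I\beta\,dD\theta_0-C\|\theta-\theta_0\| .
\]
The functional
$\eta\mapsto\frac12\|\eta_x\|^2+\int_I\alpha(\eta)\,dD\theta_0$ is convex, and
\eqref{compat} is a subgradient of it at $\eta_0$. Also, $G$ is Lipschitz on
$[0,1]$. Hence
\[
\Theta(t)\le C\big(\|\eta(t)-\eta_0\|+\|\theta(t)-\theta_0\|\big)
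\le C\sqrt{t\,\Theta(t)} .
\]
Thus $\Theta(t)\le Ct$, and therefore
\begin{equation}\label{lip}
\int_0^t\|\partial_t\eta\|\,ds+\|\eta(t)-\eta_0\|+\|\theta(t)-\theta_0\|\le Ct .
\end{equation}

\paragraph{Step 4: growth of the jump.}
By \eqref{lip} and interpolation with the $H^1$ bound, there is $t_0\in(0,T)$
such that $\eta\ge s_0$, and so $\alpha'(\eta)\ge a$, for $t\le t_0$. We
integrate the first equation of \eqref{lim1d} over $(-x,x)$ and use the
symmetries. For a.e.\ $t\le t_0$ and $x\in(0,1)$, this gives
\begin{equation}\label{slope}
\beta_x=\alpha'(\eta)\eta_x\ge a^2\theta-C_1\sqrt x\,(1+\|\partial_t\eta\|).
\end{equation}
For $\ell\in(0,\frac12)$, define
\[
k(t):=b+\frac{a^2}2t-C_1\sqrt\ell\int_0^t(1+\|\partial_t\eta\|)\,ds .
\]
By \eqref{lip}, we can fix $\ell$ so small that
$b+a^2t/4\le k(t)\le b+a^2t/2$. Since $\theta(t)$ is nondecreasing, its value
at $\ell$ is at least its mean over $(\ell/2,\ell)$. By \eqref{lip} again,
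there is $t_1\in(0,t_0]$ such that
\[
\theta(t,\ell)\ge b+\frac{\varsigma\ell}2-\frac{Ct}{\sqrt\ell}>k(t)
\qquad\text{for }t\le t_1 .
\]
For such $t$, the set $\{x\in(0,1):\theta<k\}$ is an interval with endpoints
$0$ and $y=y(t)\le\ell$. If $y>0$, then $y\in\operatorname{supp}D\theta$.

Put $Y(t):=\int_0^1(k-\theta)_+\,dx$. By \eqref{lim1d}, \eqref{contact},
\eqref{slope} and $k\ge1$, for a.e.\ $t\le t_1$,
\[
Y'=k'y-Q(y)+Q(0)\le\int_0^y(k'-\beta_x)\,dx
\le a^2\int_0^y\Big(\frac12-\theta\Big)dx\le a^2Y .
\]
Since $Y(0)=0$, it follows that $Y=0$. Therefore
$\theta(t,0+)\ge b+a^2t/4$ for $t\le t_1$.

We now fix $b\in[1,\pi/2)$ with $b+a^2t_1/8>\pi/2$. For $t_1/2<t<t_1$, the
measure $D\theta(t)$ has an atom of mass greater than $\pi$ at $0$. By
\eqref{lim1d}, the measure $\Delta\eta-\partial_t\eta-g(\eta)$ then has density
greater than $\pi\alpha'(\eta)>0$ on the hyperplane $\{x_1=0\}$. Equation
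\eqref{s1} would require this density to be
$\alpha'(\eta)\,d_u\le\pi\alpha'(\eta)$. Hence the limit is not a solution to
(P)$_0$. \qed

\end{document}
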